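\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\renewcommand{\vec}[1]{{\bf #1}}
\newcommand{\tr}{{\rm Tr}\,}
\newcommand{\F}{{\rm GF}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{On a theorem of Xia and Xiong: linear codes of small dual distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xia and Xiong proved that random matrices built from a linear code of length $n$ and dual distance at least 5 approach the Marchenko-Pastur law at the rate $\log\log n/\log n$. Chan, Tarokh and Xiong later obtained $n^{-1/4}$. This paper treats all linear codes of dual distance at least 3. The rate is governed by a normalized additive energy $\delta$, which for a binary code has order $1/n+A/n^3$, where $A$ is the number of dual codewords of weight 4. Up to a factor $n^{\varepsilon}$, the $L^1$ distance between the two distribution functions is $\delta$ for every such code. The uniform distance is also $\delta$ if the code has no approximate period. In general it is at most $\delta^{3/4}$, and the exponent $3/4$ is best possible.
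\end{abstract}

\section{Introduction}\label{sec-intro}

Linear codes supply large families of sequences at the cost of very few random bits. One way to test whether such sequences are jointly random is to use them as the rows of a matrix, and to compare its spectrum with that of a matrix with independent entries. Babadi and Tarokh \cite{ba} showed that binary codes of large dual distance pass this test. Xia and Xiong \cite{xx} showed that dual distance 5 is enough, which covers the Gold codes. We recall their setting first.

Let $\C$ be a linear code of length $n$ and dimension $k$ over $\F(q)$, and let $d^{\bot}$ be the minimum distance of the dual code $\C^{\bot}$. Let $\psi$ be the standard additive character of $\F(q)$. Draw $p$ codewords independently and uniformly, apply $\psi$ to every entry, and call the resulting $p\times n$ matrix ${\bf\Phi}_{\C}$. Put $\mathcal G_{\C}:=\frac1n{\bf\Phi}_{\C}{\bf\Phi}_{\C}^*$, and let $M_{\C}(z)$ be the proportion of eigenvalues of $\mathcal G_{\C}$ that are at most $z$. For $y:=p/n\in(0,1)$, the Marchenko-Pastur distribution function $M_{\MP}$ has density
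\[\frac{1}{2\pi yz}\sqrt{(b-z)(z-a)}\;1_{(a\le z\le b)},\qquad a=(1-\sqrt y)^2,\quad b=(1+\sqrt y)^2 .\]
The main theorem of \cite{xx}, whose proof concerns the mean of $M_{\C}$, reads as follows.

\emph{If $d^{\bot}\ge5$ and $n$ is large, then}
\[\sup_z|\E M_{\C}(z)-M_{\MP}(z)|\le\frac{800}{\sqrt y(1-y)}\,\frac{\log\log n}{\log n}\,.\]

Under the same hypothesis, Chan, Tarokh and Xiong \cite{ctx} proved the bound $n^{-1/4+\varepsilon}$ with high probability, and asked for a condition that gives the optimal rate $n^{-1}$. Theirs is the best published bound that we know of; it is the one used in the recent paper \cite{chan}.

The hypothesis $d^{\bot}\ge5$ cannot simply be deleted, since the Simplex and first-order Reed-Muller codes fail the test (see \cite{ctx}). It was observed in \cite{xx}, however, that a limited number of dual codewords of weight 4 does no harm. Our aim is to find how the rate depends on these codewords.

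Let $\vec h_1,\ldots,\vec h_n\in\F(q)^k$ be the rows of an $n\times k$ generating matrix of $\C$. \emph{We assume throughout that they are distinct}, which is the case if $d^{\bot}\ge3$. Define
\[r(\vec v):=\#\{(i,j):\vec h_i-\vec h_j=\vec v\},\qquad
\delta:=\frac1{n^3}\sum_{\vec v}r(\vec v)^2,\qquad
\theta:=1-\max_{\vec v\ne\vec 0}\frac{r(\vec v)}n .\]
Thus $\delta\in[1/n,1]$ is the normalized additive energy of the set of rows, and $\theta$ is small only if this set is nearly invariant under a nonzero translation. Put $\rho(z):=\sqrt{(b-z)(z-a)}/(2\sqrt y)$ on $[a,b]$, and $\rho(z):=0$ elsewhere. We fix $y_0\in(0,1/2)$ and always suppose $y_0\le y\le1-y_0$. The letters $c,C$ denote positive constants depending only on $y_0$.

\begin{thm}\label{1:thm}
Let $\varepsilon,D>0$ and $n\ge n_0(\varepsilon,D,y_0)$. With probability at least $1-n^{-D}$,
\begin{equation}\label{1:main}
|M_{\C}(z)-M_{\MP}(z)|\le\frac{n^{\varepsilon}\,\delta}{\theta+\rho(z)+\delta^{1/4}}\qquad\mbox{for all }z\in\mathbb R .
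\end{equation}
\end{thm}

\begin{thm}\label{1:sharp}
(i) If $\varepsilon>0$ and $n\ge n_0(\varepsilon,y_0)$, then $\sup_z|\E M_{\C}(z)-M_{\MP}(z)|\ge c\,\delta$, and
\[c\,\delta\le\E\int_{\mathbb R}|M_{\C}(z)-M_{\MP}(z)|\ud z\le n^{\varepsilon}\delta .\]
(ii) For all $q$, all $j\ge1$ and all $m\ge m_0(y_0)$ there is a code of length $q^jm$ over $\F(q)$ with $d^{\bot}\ge3$ and $1/m\le\delta\le4/m$, for which
\[M_{\MP}(b)-\E M_{\C}(b)\ge c\,\delta^{3/4}.\]
\end{thm}

\subsection{Discussion of the Main Theorems}

Let $A$ be the number of words of weight 4 in $\C^{\bot}$. At most $4n^2$ solutions of $\vec h_i-\vec h_j=\vec h_{i'}-\vec h_{j'}$ have a repeated index, and every other solution lies on the support of such a word. Also, for $\vec v\neq\vec 0$ one can choose at least $r(\vec v)/3$ disjoint pairs among those counted by $r(\vec v)$, and any two of them form such a support. Hence
\begin{equation}\label{1:A}
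\delta\le\frac4n+\frac{24A}{n^3},\qquad\theta\ge1-\frac{3+3\sqrt{2A}}n .
\end{equation}
So the uniform distance is at most $n^{-1+\varepsilon}$ as soon as $A\le n^2/20$, and in particular when $d^{\bot}\ge5$. For every code it is at most $n^{\varepsilon}(1/n+A/n^3)^{3/4}$, which decays polynomially for $A$ up to almost $n^3$. By comparison, the error term in the moment estimate of \cite{xx} tends to zero, for fixed $q$, only if $A=o(n^2)$.

For binary codes with $d^{\bot}\ge3$ the same counting gives $\delta=(3n^2-2n+24A)/n^3$ and $\theta\ge1-(2+\sqrt{8A})/n$. Let $n$ run through the powers of 2. By the two theorems, the largest value of $\E\sup_z|M_{\C}(z)-M_{\MP}(z)|$ among these codes with $A\le n^s$ is
\[n^{-1+o(1)}\quad\mbox{if }0\le s<2,\qquad\qquad n^{-\frac34(3-s)+o(1)}\quad\mbox{if }2\le s<3 .\]
The jump occurs at $A\approx n^2/8$. Indeed, the rate is $n^{-1+o(1)}$ whenever $A/n^2$ stays below a constant smaller than $1/8$, while the binary code of Theorem \ref{1:sharp}(ii) with $j=1$ has $A=\binom{n/2}2$ and rate $n^{-3/4+o(1)}$.

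Two points are left open. Because of the factor $n^{\varepsilon}$, Theorem \ref{1:thm} says nothing if $\delta$ decays more slowly than every power of $n$. And for an individual code with polynomially small $\theta$, we only place the uniform distance between $c\delta$ and $n^{\varepsilon}\delta/(\theta+\delta^{1/4})$.

The local laws of \cite{fan,ma} allow dependent coordinates, but they require quadratic forms in a row to concentrate at the Gaussian scale, outside events of probability smaller than every power of $n$. This fails already for Gold codes, where the zero word has probability about $n^{-2}$. We use only the fourth moment of the inner product of two rows, together with the gap $\theta$. The related condition $A=o(n^3)$ appears in \cite{chan}, in a study of the outlying eigenvalue of a 0-1 matrix model.

In place of the moment method, we add the rows one at a time and move the spectral parameter along a characteristic. This idea goes back to \cite{mp}, and was used for local laws in \cite{hl,sw}. Equations for the squared entries of a resolvent are familiar from random band matrices \cite{ekyy,yy}. The main work here is to bound the sum of the fourth powers of these entries in terms of $\delta$. Section \ref{sec-pot} estimates the logarithmic potential of the spectrum, and Section \ref{sec-thm} deduces the two theorems. The resolvent bound behind Section \ref{sec-pot} is proved in Section \ref{sec-gamma}.

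\section{Estimate of the logarithmic potential}\label{sec-pot}

Let $\Omega$ be a family of at most $n^{D+8}$ unit vectors in $\mathbb C^n$, with positive weights of total mass $n$. Weighted sums over $\Omega$ are written as integrals. Put $\av f:=\frac1n\int f(u)\ud u$ and $Pf:=f-\av f$. We identify a kernel $X(u,v)$ with its integral operator on $L^2(\Omega)$, of norm $\|X\|$, and write $X_u:=X(u,\cdot)$. A function placed between two kernels acts by multiplication, and $\circ$ is the entrywise product. Let $K(u,v):=u^*v$ and $B(u,v):=|K(u,v)|^2$. We assume that $\Omega$ is \emph{admissible}, meaning that
\begin{equation}\label{2:adm}
\int uu^*\ud u=I,\qquad\int|K(u,v)|^4\ud v=\delta\ \mbox{ for all }u,\qquad\|BP\|\le1-\theta .
\end{equation}
Note that $B$ is positive semidefinite and $B1=1$. Lemma \ref{3:red} below reduces codes to this setting.

Let $L$ be a large absolute constant and $\omega:=n^{-\varepsilon/(L+2)}$. Fix a point $x=1+y+2\sqrt y\cos\varphi_0$ with $0<\varphi_0<\pi$, and suppose that $\rho:=\rho(x)=\sin\varphi_0$ satisfies
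\begin{equation}\label{2:range}
\rho^3(\rho+\theta)\ge\omega^{-L-1}\delta .
\end{equation}
Define
\[\tau_*:=\frac1n\left\lceil\frac{n\,\omega^{-L}\delta}{\rho^2(\rho+\theta)}\right\rceil\le\frac{2\,\omega^{-L}\delta}{\rho^2(\rho+\theta)}\le2\omega\rho,\qquad y':=y+\tau_*,\qquad t_*:=y+\tau_*/2 .\]

Let $w_1,\ldots,w_{ny'}$ be independent with law $\mathrm du/n$. Independently, choose $ny'$ independent uniform points of $[0,y']$, and call them $t_1<t_2<\cdots$. The vector $w_j$ \emph{arrives} at time $t_j$. Set
\[\cF_t:=\{u:|K(u,w_j)|>\omega\mbox{ for some }t_j\le t\},\qquad\cA_t:=\Omega\setminus\cF_t .\]
Elements of $\cA_t$ are called \emph{active}. The vector $w_j$ is \emph{accepted} if $w_j\in\cA_{t_j-}$, and $S_t$ is the sum of $w_jw_j^*$ over the accepted vectors with $t_j\le t$. For $|\varphi-\varphi_0|\le\rho/2$ and $0\le t\le t_*$, put
\[\zeta:=\sqrt{y'}\exp(i\varphi),\qquad\xi:=1+1/\zeta,\qquad z_t:=1+\zeta+t\xi,\qquad R_t:=(S_t-z_t)^{-1}.\]
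With principal values of the logarithm and the argument, let
\[\cL_t:=\frac1n\im\tr\log(S_t-z_t),\qquad\cL^0:=\arg(-1-\zeta)+y\,\im(1/\zeta)+y\arg(1/\xi).\]
An event is \emph{overwhelming} if it fails with probability smaller than any fixed power of $1/n$, for large $n$.

\begin{thm}\label{2:thm}
Take $\varphi=\varphi_0$. With overwhelming probability $|t_p-y|\le\omega\tau_*\rho$, all but $n\tau_*\rho^2$ of $w_1,\ldots,w_p$ are accepted, and
\[\left|\frac1n\tr R_{t_p}+\frac1{1+\zeta}\right|\le\rho,\qquad|\cL_{t_p}-\cL^0|\le C\tau_*\rho^2 .\]
\end{thm}

\subsection{Problem setting up}

We often omit the time variable. For $0\le t\le t_*$ define
\[\tau:=y'-t,\qquad h:=\tau+\rho+\theta,\qquad V:=\frac{\delta}{\tau h},\qquad\alpha:=(V/\rho^2)^{1/4}.\]
The functions $V,\tau V,\alpha$ increase with $t$, and
\begin{equation}\label{2:par}
\alpha^4\le2\omega^L,\qquad\frac1n\le\delta\le3\tau V\le3\omega^L\tau_*\rho^2,\qquad\tau\rho\ge\frac1n .
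\end{equation}
We write $X\lesssim Y$ if $X\le(\log n)^{O(1)}Y$, where the exponent may depend on $\varepsilon$ and $L$. We write $X\preceq Y$ if $X\le\omega^{-l}Y$ with an absolute constant $l$ that does not depend on $L$. Only finitely many such $l$ occur, and we take $L\ge4l+44$ for all of them. Thus \emph{a quantity which is $\preceq\alpha$ is at most $\omega^{10}$}. We also use without comment that $\int_0^tf_s\tau_s^{-j}\ud s\lesssim f_t\tau_t^{1-j}$ for increasing $f\ge0$ and fixed $j\ge1$.

Let $\cN$ be the counting measure of the pairs $(t_j,w_j)$, and let $\nu_t:=\#\{j:t_j\le t\}/n-t$. The compensator of $\cN$ is $\lambda_t\ud t\ud w$, where $\lambda_t=1-\nu_{t-}/\tau$. Write $\tilde\cN:=\cN-\lambda\ud t\ud w$. The number of arrivals after time $t$ is binomial with mean $n\tau\ge1$. Bernstein's inequality on a grid of mesh $1/n$ therefore shows that, with overwhelming probability,
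\begin{equation}\label{2:nu}
|\nu_t|\lesssim\sqrt{\tau/n}\lesssim\tau\sqrt V,\qquad|\lambda_t-1|\lesssim\sqrt V\qquad(t\le t_*).
\end{equation}

The next lemma involves only the jumps that actually take place, which will be important.

\begin{lemma}\label{2:mart}
Let $J_s(w)$ be predictable square matrices whose size and norm are bounded by a fixed power of $n$. Put
\[\cM_t:=\int_0^t\!\!\int J_s(w)\,\tilde\cN(\mathrm ds,\mathrm dw),\qquad
\mathsf v_t:=\int_0^t\left(\Big\|\int JJ^*\ud w\Big\|+\Big\|\int J^*J\ud w\Big\|\right)\mathrm ds .\]
With overwhelming probability, for all $t\le t_*$,
\[\|\cM_t\|\le(\log n)^2\Big(n^{-10}+\mathsf v_t^{1/2}+\max_{t_j\le t}\|J_{t_j}(w_j)\|\Big).\]
\end{lemma}

\noindent{\bf Proof.} We use the matrix Freedman inequality \cite[Corollary 1.3]{tro}. It states that a martingale of $m\times m$ matrices, started at $0$ and with increments of norm at most $r$, has probability at most $2m\exp(-X^2/(2\mathsf v+2rX/3))$ of reaching norm $X$ while both predictable quadratic variations have norm at most $\mathsf v$. It passes to our setting by discretizing time, since the intensity and the number of jumps are bounded (see also \cite{bgm}).

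Fix $r>0$, and let $\cM'$ be the martingale with integrand $J1_{\|J\|\le r}$. By (\ref{2:nu}) we may suppose $\lambda\le2$. With overwhelming probability $\|\cM'_t\|\le r(\log n)^{3/2}$ whenever $\mathsf v_t\le r^2$. Let $\Lambda_t:=\int_0^t\int\lambda1_{\|J\|>r}\ud w\ud s$. The process which equals $\exp(\Lambda_t)$ before the first jump of norm greater than $r$, and $0$ afterwards, is a martingale. So with overwhelming probability $\Lambda_t\le(\log n)^2$ before that jump. At such times $\|\cM_t-\cM'_t\|\le(2\mathsf v_t\Lambda_t)^{1/2}$ by the Cauchy-Schwarz inequality. A union bound over $O(\log n)$ dyadic values of $r$ finishes the proof. \quad$\square$

We refer to $\mathsf v_t$ as the \emph{variance} of $\cM$.

\subsection{Study of $R_t$}

Define
\[\Gamma_t(u,v):=\xi\,u^*R_tv,\qquad g(u):=\Gamma(u,u)+1/\zeta,\qquad\beta:=|g|+1_{\cF},\]
\[\chi:=\frac{1_{\cA}}{1+g},\qquad e:=1-\lambda\chi .\]
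Then $c\le|\xi|\le C$, $\Gamma_0=-K/\zeta$ and $1+w^*Rw=(1+g(w))/\xi$. Between arrivals $\dot R=\xi R^2$, so $\dot\Gamma=\Gamma^2$ by (\ref{2:adm}). When $w$ arrives, the Sherman-Morrison formula shows that $\Gamma(u,v)$ jumps by $-\chi(w)\Gamma(u,w)\Gamma(w,v)$. Here, and in all integrals against $\cN$ or $\tilde\cN$, left limits are understood. Therefore
\begin{equation}\label{2:flow}
\mathrm d\Gamma(u,v)=(\Gamma e\Gamma)(u,v)\ud t-\int\chi(w)\Gamma(u,w)\Gamma(w,v)\,\tilde\cN(\mathrm dt,\mathrm dw).
\end{equation}
In Section \ref{sec-gamma} we deduce from this equation that, with overwhelming probability, for $\varphi=\varphi_0$ and all $t\le t_*$,
\begin{equation}\label{2:key}
|g|\le\omega\ \mbox{ on }\cA_t,\qquad\av{\beta^2}\le\omega^{-6}V .
\end{equation}
We take (\ref{2:key}) for granted until then.

\subsection{Proof of Theorem \ref{2:thm}}

By (\ref{2:nu}) we have $|\nu|\lesssim\alpha^2\tau\rho$. Using this at the times $y\pm\omega\tau_*\rho$ locates $t_p$. By (\ref{2:adm}), the set $\cF_t$ has mass at most $n\delta\omega^{-4}$. Lemma \ref{2:mart} with $J=1_{\cF}$ then bounds the number of rejected vectors by $\lesssim n\delta\omega^{-4}$, which suffices by (\ref{2:par}). Next, $\frac1n\tr R+1/(1+\zeta)=\av g/\xi$, and $|\av g|\preceq\sqrt V=\alpha^2\rho$.

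Between arrivals $\dot\cL=\im(1/\zeta)-\im\av g$. An accepted vector $w$ increases $\cL$ by $\frac1n\arg(1+w^*Rw)$. Put $\iota(w):=1_{\cA}(w)\arg(1+w^*Rw)-\arg(1/\xi)$. Both arguments lie in $(0,\pi)$, so (\ref{2:key}) gives $\iota=\arg(1+g)$ on $\cA$. Thus $|\iota|\le C\min(1,\beta)$ and $|\iota-\im g|\le C\beta^2$ on all of $\Omega$. We have
\[\cL_{t_p}-\cL^0=(t_p-y)\,\im\frac1\zeta+\int_0^{t_p}\av{\lambda\iota-\im g}\ud s+\frac1n\int_0^{t_p}\!\!\int\iota\ud\tilde\cN .\]
The first term is $O(\tau_*\rho^2)$. The integrand of the second is $\preceq V$ in modulus, so that term is $\preceq\tau V$. The martingale has variance $\preceq\tau V/n$ and jumps $O(1/n)$, so it is $\preceq\tau V$ too. Now (\ref{2:par}) gives the result. \quad$\square$

\section{Proof of Theorems \ref{1:thm} and \ref{1:sharp}}\label{sec-thm}

\subsection{Some lemmas}

For $\vec x\in\F(q)^k$ let $u(\vec x):=n^{-1/2}(\psi(\vec h_i\cdot\vec x))_{i=1}^n$. The rows of ${\bf\Phi}_{\C}/\sqrt n$ are the vectors $u(\vec x)$ at $p$ independent uniform points. The code may be exponentially large, so we first replace it by a small family.

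\begin{lemma}\label{3:red}
There is a random admissible family $\Omega$ such that the law of $(w_1,\ldots,w_p)$, averaged over $\Omega$, is within $n^{-D-1}$ in total variation of the law of the rows of ${\bf\Phi}_{\C}/\sqrt n$.
\end{lemma}

\noindent{\bf Proof.} Call a probability measure on $\F(q)^k$ \emph{good} if $\psi(\vec v\cdot\vec x)$ has mean zero for each nonzero $\vec v$ of the form $\vec h_i-\vec h_j-\vec h_{i'}+\vec h_{j'}$. A good measure, multiplied by $n$, gives weights on the vectors $u(\vec x)$ satisfying (\ref{2:adm}). Indeed, the first condition holds because the $\vec h_i$ are distinct. For the other two, note that
\[B(u(\vec x),u(\vec x'))=n^{-2}\sum_{\vec v}r(\vec v)\,\psi(\vec v\cdot(\vec x'-\vec x)),\]
and that the characters with $r(\vec v)>0$ are orthogonal. So $\|B_u\|_2^2=\delta$, and the nonzero eigenvalues of $B$ are the numbers $r(\vec v)/n$, with $\vec v=\vec 0$ corresponding to the constants.

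The uniform measure is good. By Carath\'eodory's theorem some good measure is supported on at most $2n^4+1$ points, and all its translates are good. Let $\Omega$ come from the average of $\lceil n^{D+3}\rceil$ independent uniform translates. With probability at least $1-n^{-D-1}$ the $p$ samples use different translates, and given this they are independent and uniform. \quad$\square$

The following is a form of Pleijel's inversion formula \cite{ple}.

\begin{lemma}\label{3:ple}
Let $F$ be the distribution function of a compactly supported probability measure, and $s(z):=\int(v-z)^{-1}\ud F(v)$. If $\eta:=\im z>0$ and $|x-\re z|\le\eta$, then
\[\Big|\pi F(x)+\int\arg(v-z)\ud F(v)+\eta\,\re s(z)\Big|\le C\eta\,\im s(z).\]
\end{lemma}

\noindent{\bf Proof.} Put $X=(v-\re z)/\eta$. The function $\pi1_{(v\le x)}+\arg(v-z)+X/(1+X^2)$ is bounded, and for $|X|>1$ it equals $X/(1+X^2)-\arctan(1/X)=O(|X|^{-3})$. Hence it is $O(1/(1+X^2))$, and we integrate. \quad$\square$

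\subsection{Proof of Theorem \ref{1:thm}}

By Lemma \ref{3:red} it is enough to prove (\ref{1:main}), with overwhelming probability, for the Gram matrix of $w_1,\ldots,w_p$ drawn from an admissible family. We keep the name $M_{\C}$ for its distribution function.

First let $x$ satisfy (\ref{2:range}). Let $F_0:=(1-y)1_{[0,\infty)}+yM_{\MP}$. Its Stieltjes transform is the unique solution $s$ of $z=-1/s+y/(1+s)$ in the upper half plane \cite{mp}. Thus $s(z_y)=-1/(1+\zeta)$ whenever $\im\zeta>0$ and $|\zeta|^2>y$. In that region
\[\int\log(v-z_y)\ud F_0(v)=\log(-1-\zeta)+y/\zeta+y\log(1/\xi),\]
since both sides have $\zeta$-derivative $(1-y/\zeta^2)/(1+\zeta)$ and their difference vanishes as $\zeta\to i\infty$. The imaginary part is $\cL^0$.

Now take $\varphi=\varphi_0$ and work on the event of Theorem \ref{2:thm}. Both $z_y$ and $z_{t_p}$ have real part $x+O(\omega\tau_*\rho)$ and imaginary part between $c\tau_*\rho$ and $C\tau_*\rho$. The imaginary parts differ by $O(\tau_*\rho^2)$, and $\im s(z_y)\le C\rho$. Apply Lemma \ref{3:ple} to $F_0$ at $z_y$, and to the spectral distribution function $F$ of $S_{t_p}$ at $z_{t_p}$. Subtracting gives $|F(x)-F_0(x)|\le C\tau_*\rho^2$. Restoring the rejected vectors is a perturbation of rank at most $n\tau_*\rho^2$, and it turns $F(x)$ into $1-y+yM_{\C}(x)$. So
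\begin{equation}\label{3:pt}
|M_{\C}(x)-M_{\MP}(x)|\le C\tau_*\rho^2\le\frac{C\omega^{-L}\delta}{\rho(x)+\theta}.
\end{equation}

Define $\rho_0>0$ by $\rho_0^3(\rho_0+\theta)=\omega^{-L-1}\delta$. If $\rho_0\ge1$, then the right side of (\ref{1:main}) exceeds $1$. Otherwise apply (\ref{3:pt}) on a grid of mesh at most $1/n$ in the interval $\{\rho(x)\ge\rho_0\}$, endpoints included. Since $\rho_0^3\ge1/n$, neighboring values of $\rho$ are comparable. As $M_{\C}$ is monotone and $M_{\MP}$ is Lipschitz, (\ref{3:pt}) extends to the whole interval. The Marchenko-Pastur mass outside the interval is $O(\rho_0^3)$, so by monotonicity the error there is at most $C\rho_0^3=C\omega^{-L-1}\delta/(\rho_0+\theta)$. Finally $\rho_0+\theta\ge\delta^{1/4}$ and $\omega^{-L-2}=n^{\varepsilon}$, and Theorem \ref{1:thm} follows. \quad$\square$

\subsection{Proof of Theorem \ref{1:sharp}}

(i) Let $\Delta:=M_{\MP}-\E M_{\C}$. This function vanishes for $z<0$, is $\le0$ for $z\le a$, and is $\ge0$ for $z\ge b$. Put
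\[E_l:=\frac1p\E\,\tr(\mathcal G_{\C}-I)^l-\int(z-1)^l\ud M_{\MP}(z)=l\int(z-1)^{l-1}\Delta(z)\ud z .\]
The matrix $\mathcal G_{\C}-I$ has zero diagonal, so only closed paths with distinct consecutive vertices contribute. For independent rows $u,u'$ we have $\E uu^*=I/n$ and $\E|u^*u'|^4=\delta/n$. Up to $O(1/n)$, the paths of shapes $1234$, $1213$, $1212$ and their rotations contribute $y^3$, $2y^2$, $y\delta$. Those of shapes $12345$, $12134$, $12123$ contribute $y^4$, $5y^3$, $5y^2\delta$. The central moments of $M_{\MP}$ of orders $2,4,5$ are $y$, $y^3+2y^2$, $y^4+5y^3$. Hence
\[E_2=-1/n,\qquad E_4=y\delta+O(1/n),\qquad E_5=O(\delta).\]
For $X\ge5$ let $I_X:=\int_0^X|\Delta|$. The bound on $E_5$ gives $\int_X^\infty(z-1)^4\Delta\le C\delta+CX^4I_X$. With a suitable constant $C_1$ it follows that
\[y\delta\le E_4-C_1E_2\le CX^3I_X+C\delta/X .\]
Taking $X$ to be a large constant yields $I_X\ge c\delta$, which proves both lower bounds.

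Since $1/\rho$ is integrable on $[a,b]$, Theorem \ref{1:thm} gives $\E\int_a^b|M_{\C}-M_{\MP}|\le Cn^{\varepsilon/2}\delta$. Outside $[a,b]$ we have $\E|M_{\C}-M_{\MP}|=|\Delta|\le C(z-1)\Delta$. Because $E_2<0$, the integral of $(z-1)\Delta$ over that set is at most $C\int_a^b|\Delta|$. This proves the upper bound.

(ii) Let the rows of the generating matrix be the vectors $(\vec v,\vec e_i)$, where $\vec v\in\F(q)^j$ and $\vec e_1,\ldots,\vec e_m$ is the standard basis of $\F(q)^m$. No two are proportional, so $d^{\bot}\ge3$. The value of $\delta$ is that of the full code $\F(q)^m$, which lies in $[1/m,4/m]$ by (\ref{1:A}).

The vector $u(\vec x,\vec x')$ is the tensor product of a normalized character of $\F(q)^j$, indexed by $\vec x$, and a normalized word of the full code. Different $\vec x$ give orthogonal vectors. So after reordering, $\mathcal G_{\C}$ has $q^j$ diagonal blocks, and given its size each block is a Gram matrix for the full code of length $m$. The size is binomial, with mean $ym$ and variance in $[ym/2,ym]$. By the Berry-Esseen theorem it lies in $[ym+\sqrt m,\,ym+2\sqrt m]$ with probability at least $c$. In that case the Marchenko-Pastur law of the block has right endpoint at least $b+cm^{-1/2}$, hence mass at least $cm^{-3/4}$ beyond $b$. Theorem \ref{1:thm} for the full code has error $O(m^{-7/8})$. So with conditional probability at least $1/2$, the block has at least $cm^{1/4}$ eigenvalues beyond $b$. Summing over the blocks gives $1-\E M_{\C}(b)\ge cm^{-3/4}$. \quad$\square$

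\section{The analysis of $\Gamma_t$}\label{sec-gamma}

It remains to prove (\ref{2:key}). Define
\[T(u,v):=|\Gamma(u,v)|^2,\qquad U(u,v):=\Gamma(u,v)\Gamma(v,u),\qquad\Pi(f):=\int f(v)\,vv^*\ud v,\]
and $Q:=\sqrt{V/\tau}$. For $f\ge0$ we have $\av f\le\|\Pi(f)\|\le\|f\|_\infty$. Since $\im z_t=\tau\,\im\zeta/y'$ and $RR^*=R^*R=\im R/\im z_t$,
\begin{equation}\label{4:ward}
\|\Gamma\|\le\frac C{\tau\rho},\qquad
\ell(u):=\tau\int T(u,v)\ud v=\tau\int T(v,u)\ud v=1+\frac{y'}{\im\zeta}\,\im(\bar\xi g(u)).
\end{equation}
Equation (\ref{2:flow}) keeps its form under transposition, so each estimate for rows below holds for columns too.

\subsection{Four conditions}

Take a grid of mesh $n^{-10}$ in the interval $|\varphi-\varphi_0|\le\rho/2$, containing $\varphi_0$. Consider the following conditions at time $t$, for all $\varphi$ in the grid.
\begin{itemize}
\item[(H1)] $|\Gamma_t(u,v)-\Gamma_0(u,v)|$ is at most $\omega$ if $u$ and $v$ are active, and at most $1$ if one of them is.
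\item[(H2)] $\ell(u)\le2$ for active $u$, and $\ell(u)\le(\log n)^6$ for all $u$.
\item[(H3)] Every row and column of $T$ has $L^2$ norm at most $\omega^{-1}Q$.
\item[(H4)] $\|\Pi(\beta^2)\|\le\omega^{-6}V$.
\end{itemize}
They hold strictly at $t=0$, and they imply (\ref{2:key}). Let $\sigma$ be the infimum of the times at which one of them fails, or $t_*$ if there is none. They hold for $t<\sigma$, and for the left limits at $t\le\sigma$. We shall prove that all four hold strictly at $t=\sigma$, with overwhelming probability. By right-continuity this forces $\sigma=t_*$.

All martingales below are stopped at $\sigma$. There are polynomially many of them, with polynomially bounded integrands. We work on the event where (\ref{2:nu}) holds and Lemma \ref{2:mart} applies to each. The rest of the argument is deterministic, and $t\le\sigma$ throughout.

We first record what the conditions give before $\sigma$. By (H1),
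\[|\chi|\le(1+2\omega)1_{\cA},\qquad|1-\chi|\le2\beta,\qquad|1-\chi-g|\le2\beta^2,\qquad|e|\le2\beta+2|\lambda-1| .\]
Put $[f]_u^2:=\int(T(u,v)+T(v,u))|f(v)|^2\ud v$. We have $\int T(u,v)|f(v)|^2\ud v=|\xi|^2u^*R\,\Pi(|f|^2)R^*u$, and similarly for columns. Hence
\begin{equation}\label{4:br}
[f]_u^2\lesssim\frac{\|\Pi(|f|^2)\|}{\tau},\qquad\int[f]_u^2\ud u\lesssim\frac{\|f\|_2^2}\tau,\qquad[e]_u\preceq Q,
\end{equation}
and by the Cauchy-Schwarz inequality
\begin{equation}\label{4:Uf}
\int|U(u,v)f(v)|\ud v\lesssim\|\Pi(|f|^2)\|^{1/2}/\tau .
\end{equation}
Let $\Gamma_1,\Gamma_2,\Gamma_3$ be any of $\Gamma,\bar\Gamma,\Gamma^{\top},\Gamma^*$, and let $\Psi:=\Gamma_1f\Gamma_2$. Then
\begin{equation}\label{4:psi}
\|\Psi_u\|_2\lesssim\frac{[f]_u}{\tau\rho},\quad
\|\Psi_u\|_\infty\lesssim\frac{[f]_u}{\sqrt\tau},\quad
\|\Psi_u\|_4^2\lesssim\frac{[f]_u^2}{\tau^{3/2}\rho},\quad
\|(\Gamma_3\circ\Psi)_u\|_2\preceq\frac{\alpha[f]_u}\tau .
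\end{equation}
The first bound follows from (\ref{4:ward}), the second from (H2), and the third is their product. The fourth follows from the third, H\"older's inequality and (H3), because $Q/(\tau^{3/2}\rho)=\alpha^2/\tau^2$.

\subsection{Study of single entries}

In sums and maxima over $j$ we take the accepted vectors with $t_j\le t$, unless stated otherwise, and $T_j:=T_{t_j-}$. If $u$ is still active at time $t$, then $|K(u,w_j)|\le\omega$. So (H1) gives
\begin{equation}\label{4:jump}
T_j(u,w_j),\ T_j(w_j,u)\le\begin{cases}C\omega^2&\mbox{if }u\in\cA_t,\\ C&\mbox{for all }u.\end{cases}
\end{equation}
Applying Lemma \ref{2:mart} to (\ref{2:flow}), we obtain
\begin{equation}\label{4:master}
|\Gamma_t(u,v)-\Gamma_0(u,v)|^2\lesssim\Xi_t(u,v)+\max_jT_j(u,w_j)T_j(w_j,v),
\end{equation}
where, entrywise,
\[\Xi_t:=n^{-20}+\Big(\int_0^t|\Gamma e\Gamma|\ud s\Big)^2+\int_0^tT1_{\cA}T\ud s .\]
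By (\ref{4:psi}) and (H3) we have $|\Gamma e\Gamma|\preceq\sqrt V/\tau$ and $T1_{\cA}T\preceq V/\tau$ entrywise, so $\Xi\preceq V$. Hence the left side of (\ref{4:master}) is $\lesssim\omega^4$ if $u$ and $v$ are active, and $\lesssim\omega^2$ if one of them is. Thus (H1) holds strictly.

By (\ref{4:ward}) and the same bounds, $\ell(u)-1$ is the sum of a term of size $\preceq\alpha^2$ and a martingale of variance $\preceq\alpha^4$. At time $t_j$ the row $\Gamma_u$ changes by $-\chi(w_j)\Gamma(u,w_j)\Gamma_{w_j}$, so $\sqrt{\ell(u)}$ changes by at most $C|\Gamma(u,w_j)|$. The jumps of $\ell(u)$ are therefore $O(\omega)$ if $u\in\cA_t$, and $O((\log n)^3)$ in any case. Lemma \ref{2:mart} gives
\begin{equation}\label{4:ell}
\ell(u)\le1+\sqrt\omega\ \mbox{ for active }u,\qquad\ell(u)\le C(\log n)^5\ \mbox{ for all }u .
\end{equation}
Thus (H2) holds strictly.

Finally let $\Sigma(u):=\sum_jT_j(u,w_j)^2$. By (H3) its compensator is $\preceq V$. So is the variance of its martingale part, since $T(u,w)\le C$ for active $w$. By (\ref{4:jump}) and Lemma \ref{2:mart},
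\begin{equation}\label{4:sig}
\Sigma(u)\lesssim\omega^4\ \mbox{ for active }u,\qquad\Sigma(u)\lesssim1\ \mbox{ for all }u .
\end{equation}

\subsection{The martingale parts of $T$ and $U$}

Write $Z=\Gamma\circ\Gamma'$, where $(\Gamma',\chi',e')=(\bar\Gamma,\bar\chi,\bar e)$ for $Z=T$, and $(\Gamma',\chi',e')=(\Gamma^{\top},\chi,e)$ for $Z=U$. When $w$ arrives, $Z$ jumps by
\begin{align*}
J_w(u,v)={}&-\chi(w)\Gamma(u,w)\Gamma'(u,v)\Gamma(w,v)-\chi'(w)\Gamma'(u,w)\Gamma(u,v)\Gamma'(w,v)\\
&+\chi(w)\chi'(w)Z(u,w)Z(w,v).
\end{align*}
With $\cM^Z_t:=\int_0^t\int J_w\ud\tilde\cN$, it follows that
\begin{equation}\label{4:Z}
\mathrm dZ=\big(Z(\lambda\chi\chi')Z+\cE\big)\ud t+\mathrm d\cM^Z,\qquad
\cE:=(\Gamma e\Gamma)\circ\Gamma'+\Gamma\circ(\Gamma'e'\Gamma').
\end{equation}
Schur's test gives $\|Z\|\lesssim1/\tau$. The martingale part is much smaller.

\begin{lemma}\label{4:noise}
We have $\|\cM^Z\|\preceq\alpha/\tau$ and $\|B\cM^ZB\|\preceq\alpha^2/\tau$.
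\end{lemma}

\noindent{\bf Proof.} The squared Hilbert-Schmidt norm of the first term of $J_w$ is at most
\[C\iint T(u,w)|\Gamma'(u,v)|^2T(w,v)\ud u\ud v\preceq Q^2/\tau,\]
by (H3) and Schur's test for the middle kernel. The second term is similar, and the third has norm $\preceq Q^2$. So $\|J_w\|\preceq\sqrt V/\tau\le\alpha^2/\tau$.

Let $\|f\|_2\le1$. Each of the first two terms of $(J_wf)(u)$ is a bounded multiple of $\Gamma_3(u,w)\Psi(u,w)$, with $\Psi=\Gamma_1f\Gamma_2$ as in (\ref{4:psi}). The third is a bounded multiple of $Z(u,w)(Zf)(w)$. The last bound of (\ref{4:psi}), together with (\ref{4:br}), gives
\[\int\|J_wf\|_2^2\ud w\preceq\frac{\alpha^2}{\tau^2}\int[f]_u^2\ud u+Q^2\|Z\|^2\preceq\frac{\alpha^2}{\tau^3}.\]
The Cauchy-Schwarz inequality in $u$ and the first bound of (\ref{4:psi}) give
\[\int\|J_wf\|_1^2\ud w\lesssim\frac1\tau\int\frac{[f]_u^2}{\tau^2\rho^2}\ud u+\frac{\|Z\|^2}{\tau^2}\lesssim\frac1{\tau^4\rho^2}.\]
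Now $\|B\|=1$, and $B$ maps $L^1$ to $L^2$ with norm at most $\sqrt\delta$. So $\int\|BJ_wBf\|_2^2\ud w\lesssim\delta/(\tau^4\rho^2)\le3\alpha^4/\tau^3$. The adjoint $J_w^*$ has the same form as $J_w$ and obeys the same bounds. Thus the two martingales have variances $\preceq\alpha^2/\tau^2$ and $\preceq\alpha^4/\tau^2$, and Lemma \ref{2:mart} applies. \quad$\square$

\subsection{Study of the fourth powers}

Take $Z=T$. Put $Y:=T-\cM^Z$ and $m_t:=\max_{u\in\cA_t}\|Y_u\|_2$. Splitting the second factor $T$ as $Y+\cM^Z$, we get
\begin{equation}\label{4:TT}
\|(T1_{\cA}T)_u\|_2\le\frac{\ell(u)}\tau\,m_t+\|T_u\|_2\|\cM^Z\| .
\end{equation}
The last term is $\preceq\alpha Q/\tau$ by Lemma \ref{4:noise}, and $\|\cE_u\|_2\preceq\alpha Q/\tau$ by (\ref{4:psi}). Also $0\le\lambda|\chi|^2\le(1+C\omega)1_{\cA}$. A vector that is active at time $t$ was active at all earlier times, so (\ref{4:Z}) and (\ref{4:ell}) yield
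\[m_t\le C\sqrt\delta+\int_0^t\frac{(1+2\sqrt\omega)\,m_s+Q_s}{\tau_s}\ud s .\]
Since $\sqrt\omega\log n\to0$, the growth factor from time $s$ to time $t$ in Gronwall's inequality is at most $2\tau_s/\tau_t$. As $\tau Q=\sqrt{\tau V}$ is increasing,
\[m_t\le\frac C{\tau_t}\Big(\sqrt\delta+\int_0^tQ_s\ud s\Big)\lesssim Q_t .\]
By (\ref{4:TT}), $\|(T1_{\cA}T)_u\|_2\lesssim Q/\tau$ for all $u$ before time $\sigma$. By (\ref{4:psi}), $\|(\Gamma e\Gamma)_u\|_4^2\preceq\alpha^2Q/\tau^2$. Minkowski's inequality now gives $\|\Xi_t(u,\cdot)\|_2\lesssim Q$. Taking the $L^2$ norm in $v$ of (\ref{4:master}), we find
\[\|T_u\|_2\lesssim Q+\Sigma(u)^{1/2}\max_j\|T_j(w_j,\cdot)\|_2 .\]
For active $u$ the right side is $\lesssim Q$, by (\ref{4:sig}) and (H3). Each accepted $w_j$ is active just before $t_j$, so the maximum is in fact $\lesssim Q$. Therefore
\begin{equation}\label{4:L4}
\|T_u\|_2\lesssim Q\qquad\mbox{for all }u,
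\end{equation}
and (H3) holds strictly.

Next, square (\ref{4:master}) and use $\Xi^2\le V$:
\[T(u,v)^2\lesssim|K(u,v)|^4+V+\sum_jT_j(u,w_j)^2\,T_j(w_j,v)^2 .\]
Apply $\Pi$ in the variable $v$. The first term gives a matrix of trace $\delta\le3V$. If $I_t$ is the supremum of $\|\Pi(T_s(u,\cdot)^2)\|$ over $s\le t$ and $u\in\cA_s$, then (\ref{4:sig}) gives $I_t\lesssim V+\omega^4I_t$. Hence
\begin{equation}\label{4:pi}
\|\Pi(T(u,\cdot)^2)\|\lesssim V\qquad\mbox{for active }u .
\end{equation}

\subsection{The martingale part of $g$}

By (\ref{2:flow}) we have $g=\mu+\gamma$, where
\[\mu_t(v):=-\int_0^t\!\!\int\chi(w)U(v,w)\ud\tilde\cN,\qquad\gamma_t:=\int_0^tUe\ud s .\]
Let $\Theta_w(v):=1_{\cA}(w)|U(v,w)|^2+|K(v,w)|^4$. By (\ref{4:L4}), $\mu(v)$ has variance $\lesssim V$. So Lemma \ref{2:mart} and the definition of $\cF$ give, pointwise,
\[|\mu|^2+1_{\cF}\lesssim V+\omega^{-4}\int_0^t\!\!\int\Theta_w\ud\cN .\]
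Now $\|\Pi(\Theta_w)\|\lesssim V$ by (\ref{4:pi}), and $\|\int\Pi(\Theta_w)\ud w\|\le\max_v\int\Theta_w(v)\ud w\lesssim V/\tau$ by (\ref{4:L4}). The matrices $\Pi(\Theta_w)$ are positive semidefinite. Thus $\iint\Pi(\Theta_w)\ud\cN$ has compensator of norm $\lesssim V$, and its martingale part has variance $\lesssim V^2$ and jumps $\lesssim V$. We conclude that
\begin{equation}\label{4:mu}
\|\Pi(|\mu|^2+1_{\cF})\|\lesssim\omega^{-4}V .
\end{equation}
To bound $\gamma$ we need the mean of $g$, and the norm of $U$ on functions of mean zero.

\subsection{The mean of $g$}

For $0\le v\le1$ we have $|\zeta^2-tv|^2=(y'-tv)^2+4y'tv\sin^2\varphi$. Hence
\begin{equation}\label{4:den}
|\zeta^2-tv|\ge c(\tau+\rho+1-v),\qquad|\zeta^2-t|\le C(\tau+\rho).
\end{equation}
Put $\kappa:=(\zeta^2-t)U1-1$.

\begin{lemma}\label{4:mean}
For $t<\sigma$ we have $\av{|\kappa|^2}^{1/2}\preceq\sqrt V(\tau^{-1}+\rho^{-1})$ and $|\av g|\lesssim\sqrt V$.
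\end{lemma}

\noindent{\bf Proof.} The matrix $S_t$ does not depend on $\varphi$. Regard $f(u):=u^*R_tu+1/(1+\zeta)=g(u)/\xi$ as a function of $\varphi$ with values in $L^2(\mathrm du/n)$. Since $(U1)(u)=\xi^2u^*R^2u$, differentiation gives $\kappa=(1+\zeta)^2\partial_\zeta f$.

Let $r:=c\min(\tau,\rho)$ with $c$ small. In the complex disc of radius $r$ about any point of the interval $|\varphi-\varphi_0|\le\rho/2$ we have $\im z_t\ge c\tau\rho$, so there $f$ is holomorphic and $O(n)$. By (H4) its norm is $\preceq\sqrt V$ on the grid, hence on the whole interval. The Taylor polynomial of degree $N=\lceil(\log n)^2\rceil$ at a grid point differs from $f$ by at most $n^{-10}$ within distance $r/2$. Markov's inequality bounds the derivative of a polynomial of degree $N$, on a segment of length $r/2$, by $4N^2/r$ times its maximum there. By duality it holds for vector values. Applying it on a segment inside the interval that ends at the grid point proves the first claim.

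Let $G:=(\zeta^2-t)\av g+\nu$, so that $G_0=0$. The kernel $U$ is symmetric, and therefore $\mathrm d\av g=\frac1n\int(U1)(w)\,[\mathrm dt\ud w-\chi(w)\cN(\mathrm dt,\mathrm dw)]$. Consequently
\begin{align*}
\mathrm dG&=\av{\kappa-g}\ud t+\frac1n\int(1-\chi-\kappa\chi)\ud\cN\\
&=\big(\av{\kappa e}+\av{1-\chi-g}+(\lambda-1)\av{1-\chi}\big)\ud t+\frac1n\int(1-\chi-\kappa\chi)\ud\tilde\cN .
\end{align*}
The drift is $\preceq V(\tau^{-1}+\rho^{-1})$ in modulus, so its integral is $\preceq V(1+\tau/\rho)$. The martingale has variance $\preceq\frac Vn(\tau^{-1}+\tau\rho^{-2})\le3V^2(1+\tau/\rho)^2$. Since $|U1|\lesssim1/\tau$, its jumps are $\lesssim1/(n\tau)\le3V$. Hence $|G|\preceq V(\tau+\rho)/\rho=\alpha^2\sqrt V(\tau+\rho)$. The second claim follows from (\ref{2:nu}) and (\ref{4:den}). \quad$\square$

\subsection{Study of $U$}

Let $U^0_t:=B(\zeta^2-tB)^{-1}$. It solves $\dot U^0=(U^0)^2$ and agrees with $U$ at time $0$. By (\ref{2:adm}) and (\ref{4:den}),
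\begin{equation}\label{4:U0}
\|P(\zeta^2-tB)^{-1}\|\le C/h .
\end{equation}

\begin{lemma}\label{4:U}
For $t<\sigma$, the kernel $\cD:=U-U^0$ satisfies $\|\cD\|\preceq\alpha/\tau$.
\end{lemma}

\noindent{\bf Proof.} The kernel $\cD$ is symmetric and $\cD1=\kappa/(\zeta^2-t)$. By Lemma \ref{4:mean} and (\ref{4:den}), $\|\cD-P\cD P\|\preceq\alpha^2/\tau$.

Write $\cM:=\cM^U$ and $\cE':=\cE+U(\lambda\chi^2-1)U$. By (\ref{4:Z}),
\[\mathrm d\cD=(U^0\cD+\cD U^0+\cD^2+\cE')\ud t+\mathrm d\cM .\]
The rows of $\cE$ have $L^1$ norm $\preceq\tau^{-1/2}Q/(\tau\rho)=\alpha^2/\tau^2$, by the first bound of (\ref{4:psi}). The rows of $U(\lambda\chi^2-1)U$ have $L^1$ norm $\preceq\sqrt V/\tau^2$, by (\ref{4:Uf}). As $\cE'$ is symmetric, $\|\cE'\|\preceq\alpha^2/\tau^2$.

Fix $t$, and put $X:=PU^0_t$ and $W_s:=P+(t-s)X$. Then $\partial_sW_s=-X=-W_sU^0_s$, and $\|W_s\|\le Ch_s/h_t$ by (\ref{4:U0}). Differentiating $W_s\cD_sW_s$ and integrating the martingale term by parts, we obtain
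\begin{align*}
P\cD_tP={}&\int_0^tW_s(\cD_s^2+\cE'_s)W_s\ud s+P\cM_tP\\
&+\int_0^t\big(X\cM_sP+P\cM_sX+2(t-s)X\cM_sX\big)\ud s .
\end{align*}
Since $\alpha^2$ is proportional to $(\tau h)^{-1/2}$ and $h_s/h_t\le\tau_s/\tau_t$, we have $(h_s/h_t)^2\alpha_s^2\le(\tau_s/\tau_t)\alpha_t^2$. Hence
\begin{equation}\label{4:int}
\int_0^t\Big(\frac{h_s}{h_t}\Big)^2\frac{\alpha_s^2}{\tau_s^2}\ud s\lesssim\frac{\alpha_t^2}{\tau_t}.
\end{equation}
This controls the term with $\cE'$. It also controls the last term, because Lemma \ref{4:noise} and (\ref{4:U0}) give $(t-s)\|X\cM_sX\|\preceq\alpha_s^2/h_t^2$, and $h_s\ge\tau_s$. The other terms containing $\cM$ contribute $\preceq\alpha_t/\tau_t$. So for an absolute constant $l$,
\[\|\cD_t\|\le\omega^{-l}\frac{\alpha_t}{\tau_t}+C\int_0^t\Big(\frac{h_s}{h_t}\Big)^2\|\cD_s\|^2\ud s .\]
If $\|\cD_s\|\le2\omega^{-l}\alpha_s/\tau_s$ for all $s<t$, then the integral is $\preceq\alpha_t^2/\tau_t$ by (\ref{4:int}), and the same bound holds strictly at time $t$. By right-continuity it holds for all $t<\sigma$. \quad$\square$

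\subsection{Conclusion on $\Gamma_t$}

We claim that
\begin{equation}\label{4:gam}
\|\gamma\|_\infty\lesssim\omega^{-5/2}\sqrt V .
\end{equation}
Since $e=\chi\gamma+\chi\mu+1_{\cF}+(1-\lambda)\chi$, the bounds (\ref{4:Uf}), (\ref{4:mu}) and (\ref{2:nu}) give
\begin{equation}\label{4:ode}
\dot\gamma=U(\chi\gamma)+f,\qquad\|f\|_\infty\lesssim\omega^{-2}\sqrt V/\tau .
\end{equation}
The ratio $\tau/h$ decreases with time and exceeds $\omega$ at time $0$. We treat two consecutive ranges.

\noindent{\bf Case 1: $\tau\ge\omega h$.} For active $u$, (\ref{4:ell}) gives $|U(\chi\gamma)(u)|\le(1+2\sqrt\omega)\tau^{-1}\max_{\cA}|\gamma|$. Gronwall's inequality and $\sqrt V\le\sqrt\delta/\tau$ then yield
\[\max_{\cA_t}|\gamma_t|\lesssim\frac{\omega^{-2}}{\tau_t}\int_0^t\sqrt{V_s}\ud s\lesssim\frac{\omega^{-2}\sqrt\delta}{\tau_t}.\]
Inserting this in (\ref{4:ode}) and using (H2) gives the same bound for all $u$. As $\sqrt\delta/\tau=\sqrt{Vh/\tau}\le\omega^{-1/2}\sqrt V$, this is (\ref{4:gam}).

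\noindent{\bf Case 2: $\tau<\omega h$.} Write
\[U(\chi\gamma)=UP\gamma+\av\gamma\,U1+U((\chi-1)\gamma).\]
Lemma \ref{4:mean} and (\ref{4:mu}) give $|\av\gamma|\lesssim\omega^{-2}\sqrt V$. The definition of $\gamma$ and (\ref{4:Uf}) give the crude bound $\|\gamma\|_\infty\preceq\sqrt V$, so the last term is $\preceq V/\tau$. Thus $\dot\gamma=UP\gamma+f'$, where $f'$ obeys the same bound as $f$.

Let $X_t:=\tau UP$. Its norm on $L^\infty$ is $\lesssim1$ by (H2). Its norm from $L^2$ to $L^\infty$ is at most $1$ by (\ref{4:L4}). Its norm on $L^2$ is at most $C\omega$, by (\ref{4:U0}) and Lemma \ref{4:U}. So a product of $j$ such operators has norm at most $\sqrt n\,(C\omega)^{j-1}$ on $L^\infty$. Expand the solution operator of $\dot\gamma=X\gamma/\tau$ in its series of iterated integrals, and note that $\int\mathrm ds/\tau_s\le C\log n$. The terms with $j\le(L+2)/\varepsilon+2$ are each $\lesssim1$ on $L^\infty$. The remaining ones are bounded by $\sqrt n\,(C\omega)^{j-1}(C\log n)^j$, and have sum at most $1$. Hence the solution operator has norm $\lesssim1$ on $L^\infty$. Variation of constants, started at the end of Case 1, proves (\ref{4:gam}).

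Combining (\ref{4:mu}) and (\ref{4:gam}) gives $\|\Pi(\beta^2)\|\lesssim\omega^{-5}V$, so (H4) holds strictly. All four conditions are now strict at time $\sigma$. Hence $\sigma=t_*$, and (\ref{2:key}) is proved. \quad$\square$

\begin{thebibliography}{99}

\bibitem{ba} B. Babadi and V. Tarokh, ``Spectral distribution of random matrices from binary linear block codes,'' \emph{IEEE Trans. Inform. Theory}, vol. 57, 2011.

\bibitem{bgm} E. Bacry, S. Ga\"iffas and J.-F. Muzy, ``Concentration for matrix martingales in continuous time and microscopic activity of social networks,'' arXiv:1412.7705.

\bibitem{chan} C. H. Chan, ``On the group randomness of 0-1 real sequences from binary linear codes,'' arXiv:2607.05418.

\bibitem{ctx} C. H. Chan, V. Tarokh and M. Xiong, ``Convergence rate of empirical spectral distribution of random matrices from linear codes,'' \emph{IEEE Trans. Inform. Theory}, vol. 67, 2021; arXiv:1902.08428.

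\bibitem{ekyy} L. Erd\H{o}s, A. Knowles, H.-T. Yau and J. Yin, ``Delocalization and diffusion profile for random band matrices,'' \emph{Comm. Math. Phys.}, vol. 323, 2013.

\bibitem{fan} Z. Fan, R. Ma, E. Paquette and Z. Wang, ``Anisotropic local law for non-separable sample covariance matrices,'' arXiv:2602.17960.

\bibitem{hl} J. Huang and B. Landon, ``Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials,'' \emph{Probab. Theory Related Fields}, vol. 175, 2019.

\bibitem{ma} R. Ma and T. Misiakiewicz, ``The anisotropic local law for sample covariance matrices under quadratic-form concentration,'' arXiv:2609.09440.

\bibitem{mp} V. A. Marchenko and L. A. Pastur, ``Distribution of eigenvalues for some sets of random matrices,'' \emph{Math. USSR-Sb.}, vol. 1, 1967.

\bibitem{ple} \AA. Pleijel, ``On a theorem by P. Malliavin,'' \emph{Israel J. Math.}, vol. 1, 1963.

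\bibitem{sw} P. von Soosten and S. Warzel, ``Random characteristics for Wigner matrices,'' \emph{Electron. Commun. Probab.}, vol. 24, 2019.

\bibitem{tro} J. A. Tropp, ``Freedman's inequality for matrix martingales,'' \emph{Electron. Commun. Probab.}, vol. 16, 2011; arXiv:1101.3039.

\bibitem{xx} J. Xia and M. Xiong, ``On a question of Babadi and Tarokh,'' \emph{IEEE Trans. Inform. Theory}, vol. 60, 2014; arXiv:1307.3741.

\bibitem{yy} H.-T. Yau and J. Yin, ``Delocalization of one-dimensional random band matrices,'' arXiv:2501.01718.

\end{thebibliography}

\end{document}
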